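\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\sech{\operatorname{sech}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\Li{\operatorname{Li}}
\def\C{\mathbb{C}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\head#1{\par\vspace{.1in}\noindent{\bf #1}}
\begin{document}
\title{Entire solutions of Sibuya's functional equation
and the Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We classify the entire solutions of
$T(\omega z)T(\omega^{-1}z)=1+T(z)$, $\omega=e^{2\pi i/5}$, that are bounded
in an angle of opening $4\pi/5$ and decay inside it. After a rotation they
are all real, and they are labeled by a sign and an arbitrary set of positive
integers. Those with the asymptotics of the Stokes multiplier of the cubic
oscillator are counted by the Rogers--Ramanujan functions. This is the count
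conjectured by V.~Bazhanov, S.~Lukyanov and A.~Zamolodchikov for the
Lee--Yang model.
\vspace{.1in}

AMS Class: 30D05, 30D20, 34M40, 81R12.
\end{abstract}

\head{1. Introduction.} We prove two theorems on the functional equation
\begin{equation}\label{S}
T(\omega z)T(\omega^{-1}z)=1+T(z),\quad \omega=e^{2\pi i/5}.
\end{equation}
The value $T(0)$ is either $\phi=(1+\sqrt5)/2$ or $\bar\phi=-1/\phi$. We put
$\varepsilon=0$ in the first case and $\varepsilon=1$ in the second.
An entire solution is called {\em recessive} if it is bounded in
$$S=\{z:|\arg(-z)|\le 2\pi/5\}$$
and tends to $0$ along the negative ray. It then tends to $0$ along all
interior rays of $S$, and by (\ref{S}) this cannot happen in a wider angle.

Suppose that $T$ has no zeros on the ray $\arg z=3\pi/5$, and let $Z$ be the
continuous argument of $T(z)/T(0)$ on this ray, starting from $0$.
If $T(-r)=0$, then $T(re^{3\pi i/5})=-1$, so at the latter point
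$$Z=\pi(2k-1+\varepsilon)$$
with an integer $k$. We call $k$ the {\em quantum number} of the zero $-r$.

\head{Theorem 1.} {\em Every recessive solution is real, and its zeros in $S$
are negative and simple. Their quantum numbers are distinct and form a set
$A\subset\mathbb N=\{1,2,\ldots\}$.

Conversely, for every $\varepsilon\in\{0,1\}$ and every $A\subset\mathbb N$
there is a recessive solution with these data, unique up to
$z\mapsto\lambda z$, $\lambda>0$. If $A$ has density $d$, then the order
$\rho\in[5/6,5/4]$ of this solution is given by $2\cos(2\pi\rho/5)=d$.}

\head{Theorem 2.} {\em Up to a change $z\mapsto\lambda z$, $\lambda\in\C^*$,
the following properties of a non-constant entire solution are equivalent:

{\rm(a)} all but finitely many zeros are negative;

{\rm(b)} $\log T(z)\sim z^{5/6}$ uniformly in $|\arg z|\le\pi-\delta$, for
every $\delta>0$;

{\rm(c)} $T$ is recessive and $\mathbb N\setminus A=\{l_1<\ldots<l_m\}$ is
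finite.

\noindent
A solution satisfying {\rm(b)} has exactly $2m+\varepsilon$ zeros off the
negative ray, and
$$\log T(z)=z^{5/6}+(\kappa_0-4\sqrt3\,\pi h)z^{-5/6}+O(z^{-25/6}),$$
where $\kappa_0$ is an absolute constant and
\begin{equation}\label{h}
h=h(T)=\frac{\varepsilon}{5}+\sum_{i=1}^m(l_i+i-1+\varepsilon).
\end{equation}
Consequently, summing over all solutions that satisfy {\rm(b)},
\begin{equation}\label{RR}
\sum_Tq^{h(T)}=\prod_{n\equiv\pm1\,(5)}\frac1{1-q^n}
+q^{1/5}\prod_{n\equiv\pm2\,(5)}\frac1{1-q^n}.
\end{equation}}

Equation (\ref{S}) was found by Sibuya and Cameron \cite{SC}, see also
\cite{Sib,Sib2}. It is satisfied by the suitably normalized Stokes multiplier
of the cubic oscillator, whose zeros are the eigenvalues of a $PT$-symmetric
problem and lie on a ray \cite{DDT}. This function gave the first example in
\cite{BEH} of an entire function with zeros on one ray and $1$-points on two
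others. Eremenko \cite{E1} showed that much of the reality theory needs only
functional equations. In \cite{E2} he remarked that very little is known
about the entire solutions of (\ref{S}), and asked whether the solution is
unique. Some restriction is needed here, since $T(zf(z^5))$ is a solution for
every entire $f$. By Theorem 2, the Stokes multiplier is the only
non-constant entire solution with all zeros on a ray, up to
$z\mapsto\lambda z$. By Theorem~1, there are real solutions of every order
from $5/6$ to $5/4$.

In physics, (\ref{S}) is the $Y$-system of the Lee--Yang model. Bazhanov,
Lukyanov and Zamolodchikov \cite{BLZ} conjectured that its solutions with
property (b) correspond bijectively to the eigenstates of their commuting
operators in the chiral space of this model. The coefficient of $z^{-5/6}$
measures the energy of the state. They also asked how the patterns of zeros
are related to the series for the Virasoro characters. The right-hand side of
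(\ref{RR}) is the character of the chiral space, with energy counted from the
ground state. So Theorem 2 proves the conjectured count at every level, and
it identifies the summation index of the Rogers--Ramanujan series with the
number $m$.

Integral equations for the excited states were proposed in \cite{DT}. The
patterns of zeros and their Fibonacci count were described by Bajnok, El Deeb
and Pearce \cite{BEP}, on the basis of numerical diagonalization of lattice
transfer matrices. The closest rigorous result is that of Hilfiker and Runkel
\cite{HR}: existence and uniqueness for real solutions of $Y$-systems that
have no zeros in the relevant strip, that is, for ground states. We make no
assumption on reality or on the location of zeros.

The idea of the proof is to obtain reality by counting. We first classify
rational solutions with prescribed poles (section 3), and then show that
every recessive solution is a limit of these (sections 4 and 5). Several
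ingredients are borrowed. The integral equation with real zeros and the
dilogarithm computation follow Kl\"umper and Pearce \cite{KP}. The reduction
of monomials in section 3 is a deformed version of the one in \cite{FS,BMS}.
The continuity argument there is modeled on the proof of the Shapiro
conjecture by Eremenko and Gabrielov \cite{EG}. The contraction estimates at
infinity are in the spirit of Avila \cite{Av}.

Two questions are left open. We do not study the operators of \cite{BLZ}, so
we do not prove that each solution occurs as their eigenvalue. And we do not
know whether every non-constant entire solution of order at most $5/4$
becomes recessive after a rotation.

\head{2. The equation in a half-plane.}
\vspace{.1in}

The numbers $x_k=T(\omega^kz)$ satisfy $x_{k-1}x_{k+1}=1+x_k$. This is
Lyness's recurrence. It has period $5$, and
\begin{equation}\label{ly}
x_2=\frac{1+x_1}{x_0},\quad x_3=\frac{1+x_0+x_1}{x_0x_1},\quad
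x_4=\frac{1+x_0}{x_1}.
\end{equation}
So upper and lower bounds for $|T|$ in an angle of opening $4\pi/5$ give an
upper bound everywhere.

Put $\zeta=(-z)^{5/4}$ and $y(\zeta)=T(z)$, a function on the Riemann surface
of the logarithm. Then $S$ becomes the closure of $H=\{\Rea\zeta>0\}$, the
ray $\arg z=3\pi/5$ becomes the negative imaginary ray, and (\ref{S}) becomes
\begin{equation}\label{Y}
y(i\zeta)y(-i\zeta)=1+y(\zeta).
\end{equation}
We write $s=\log|\zeta|$ and regard $Z$ as a function of $s$. The letters $C$
and $\delta$ denote positive constants.

Let $\gamma$ be the ray $\arg\zeta=-\beta$, where $0\le\beta<1/10$, and let
$H_\gamma$ be the half-plane bisected by $\gamma$. For a bounded function
$\ell$ on $\gamma$ put
$$K\ell(\zeta)=\frac1\pi\int_\gamma\frac{\zeta\,\ell(t)}{\zeta^2+t^2}\,dt,
\quad\zeta\in H_\gamma .$$
On $\gamma$ this is the convolution in $s$ with $(2\pi)^{-1}\sech s$, which
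has norm $1/2$. In every smaller angle $|K\ell|\le C\|\ell\|_\infty$, and
$K\ell\to0$ at infinity if $\ell\to0$. If $\ell$ is also Lipschitz in $s$,
then $K\ell$ is bounded up to the boundary, and
$K\ell(it)+K\ell(-it)=\ell(t)$ on $\gamma$. If $\ell$ is analytic, $K\ell$
continues across the boundary.

We use products
\begin{equation}\label{g}
g(\zeta)=e^{-c\zeta}\prod_jb_{a_j}(\zeta),\quad
b_a(\zeta)=\frac{a-\zeta}{a+\zeta},
\end{equation}
finite or infinite, with $c\ge0$, $a_j=e^{s_j+i\beta_j}\in H_\gamma$,
$\sum1/|a_j|<\infty$ and $\beta_j\to0$. They satisfy $g(\zeta)g(-\zeta)=1$,
and $g(-ie^\sigma)=e^{iG(\sigma)}$, where
$$G(\sigma)=ce^\sigma+\sum_j2\arctan(e^\sigma/a_j).$$
We also put
$$D(s)=ce^s+\sum_j\sech(s-s_j),\quad D_j=D(s_j).$$
Then $|D'|\le D$ and $D=O(e^s)$. If all $a_j$ are positive, $D=G'$. We have
\begin{equation}\label{b}
\log|b_a(ae^{x+i\psi})|=\frac12\log\frac{\cosh x-\cos\psi}{\cosh x+\cos\psi}.
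\end{equation}
This is at most $-\cos\psi\sech x$ for $|\psi|\le\pi/2$, and it is
$O(\sech x)$ when $\psi$ stays away from $0$ and $\pm\pi$. Its modulus never
exceeds $\log\coth|x/2|$. Integrating the last bound, we find in every
interval $[s,s+1]$ a point $t$ such that
\begin{equation}\label{circ}
\big|\log|g(\zeta)|\big|\le CD(s),\quad|\zeta|=e^t.
\end{equation}

\head{Lemma 1.} {\em Let $g$ be as in (\ref{g}), without zeros on $\gamma$,
and let $y=\pm ge^{K\LL}$. Suppose that $\LL$ is a bounded continuous
logarithm of $1+y$ on $\gamma$. Then $y$ defines a solution $T$ of (\ref{S})
that is meromorphic in $\C$ and regular at $0$. If $g$ is rational, then $T$
is rational and regular at $\infty$.

For a zero $a$ of $g$, let $a^*$ be that one of the points $\pm ia$ which
lies in $H_\gamma$, and assume that $y(a^*)\ne0$ for all $a$. Then the poles
of $T$ lie among the points $-\omega^{\pm2}a^{4/5}$. Their order is at most
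the multiplicity of $a$ minus the order of vanishing of $1+y$ at $a^*$.}
\vspace{.1in}

{\em Proof.} As $y$ is bounded in an angle about $\gamma$, the function $\LL$
is analytic and Lipschitz in $s$. So $K\LL$ is bounded in
$\overline{H_\gamma}$, and (\ref{Y}) holds near $\gamma$. The recurrence
continues $y$ meromorphically, and its periodicity makes $T$ single-valued.
The other claims follow from (\ref{ly}) with $x_0=y(\zeta)$ and
$x_1=y(i\zeta)$, for $\zeta$ between $-i\gamma$ and $\gamma$.

\head{Lemma 2.} {\em Let $T$ be a real meromorphic solution, bounded in $S$.
Then $T$ has no zeros on $\partial S$. If its zeros in $S$ are negative,
then, with $\gamma$ the positive ray,
\begin{equation}\label{real}
y=(-1)^\varepsilon ge^\eta,\quad\eta=K\log(1+y),\quad
Z(s)=G(s)+\Ima\eta(-ie^s),
\end{equation}
and $|\eta|$ is bounded in $\overline H$ by an absolute constant. If in
addition $T$ is entire and non-constant, then $T$ is recessive,
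$D(s)\ge\delta e^{2s/3}$ and $\log M(e^{4s/5},T)\asymp D(s)$ for large $s$,
and $Z-G\to0$ as $s\to+\infty$.}
\vspace{.1in}

{\em Proof.} We have $|y(\pm it)|^2=1+y(t)$ for $t>0$, so the maximum
principle gives $|y|\le\phi$ in $H$. Hence $L=\log(1+y)<1$ and
$|dy/ds|\le\phi/2$ on the positive ray.

Suppose that $y(e^s)\le-1/2$, and let $I$ be the largest interval about $s$
on which $y<0$. By the Poisson--Jensen inequality, $\log|y(e^s)|$ is at most
$KL(e^s)$ plus the terms $\log|b_a(e^s)|$ for the zeros $a$ at the ends of
$I$. An end at distance $u$ contributes $\log\tanh(u/2)\le-2e^{-u}$, while
the part of $KL$ beyond this end is at most $e^{-u}/\pi$. Therefore
$$\log|y(e^s)|\le\frac1{2\pi}\int_I\sech(s-t)L(e^t)\,dt\le-\delta$$
with an absolute $\delta$, because $y\le-1/4$ on $[s-1/4,s+1/4]$. So $1+y$
has a positive absolute lower bound on the ray. It follows that $y\ne0$ on
$\partial H$, that $L$ is uniformly bounded and Lipschitz, and that
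(\ref{real}) is the canonical factorization of $y$.

Now let $T$ be entire and non-constant. It is bounded outside an angle of
opening $6\pi/5$, so $\log M(r,T)\ge\delta r^{5/6}$ for large $r$ by the
Phragm\'en--Lindel\"of theorem. By (\ref{ly}) and (\ref{circ}),
$\log M(e^{4s/5},T)\le C(1+D(s))$. This gives the lower bound for $D$.
By (\ref{b}), $|y(e^{s+i\psi})|\le Ce^{-D(s)\cos\psi}$ in $H$. Thus $T$ is
recessive and $\eta\to0$ in $\overline H$. Taking $\psi=\pm\pi/4$, we get the
lower bound for $M$ from the formula for $x_3$.

\head{3. Rational solutions.}
\vspace{.1in}

Fix $\varepsilon$ and $N\ge2$, and let
$$\Phi(z)=\prod_{j=1}^N(1+z/r_j)=\sum_{i=0}^N\varphi_iz^i,\quad r_j>0.$$
A {\em $\Phi$-solution} is a solution of (\ref{S}) of the form
$$T(z)=\frac{\Phi(z)t(z)}{\Phi(\omega^2z)\Phi(\omega^{-2}z)},\quad
t(z)=\sum_{i=0}^Nt_iz^i,\quad t_i\in\C,$$
with $t_0$ prescribed by $\varepsilon$ and with $T(\infty)=\phi$, that is,
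$t_N=\phi\varphi_N$. Equation (\ref{S}) says that the polynomial
$$E(z)=\sum_nE_nz^n
=t(\omega z)t(\omega^{-1}z)-\Phi(\omega^2z)\Phi(\omega^{-2}z)-\Phi(z)t(z)$$
vanishes. If $a$ is a negative zero of $t$, then $E(\omega^{-1}a)=0$ gives
$T(\omega^{-1}a)=-1$, so the definition of quantum numbers applies to $a$.

\head{Proposition 1.} {\em Every $\Phi$-solution is real. The zeros of $t$ in
$S$ are negative and simple, and their quantum numbers are positive and
strictly increase with the modulus. The solution is determined by $\Phi$,
$\varepsilon$ and the set $A$ of these numbers. A given set
$A\subset\{1,\ldots,J\}$ occurs when $N=2J-|A|+\varepsilon$.}
\vspace{.1in}

{\em Proof.} Consider the words $w_0\ldots w_N$ in the letters
$\phi,\bar\phi$ with $w_0=t_0$, $w_N=\phi$ and no two adjacent letters
$\bar\phi$. Let $F$ be their number.

{\em Step 1. An upper bound.} Regard $\varphi_1,\ldots,\varphi_N$ as
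indeterminates, and let $R$ be the quotient of
$\C[\varphi][t_1,\ldots,t_{N-1}]$ by the $E_n$. In $E_{2i}$ the coefficient
of $t_i^2$ is $1$, and in $E_{2i+1}$ the coefficient of $t_it_{i+1}$ is
$1/\phi$. Every other term has either lower degree in the unknowns or a larger
sum of squares of the indices. If $\varepsilon=1$, the relation $E_1=0$
expresses $t_1$ through $\varphi_1$. By repeated substitution, $R$ is spanned
over $\C[\varphi]$ by the square-free monomials without adjacent indices, and
without $t_1$ if $\varepsilon=1$. There are $F$ of them.

{\em Step 2. Widely separated $r_j$.} Let $\varphi_i=\psi_iq^{i^2}$, where
$1/2\le\psi_i\le2$ and $q>0$ is small, and put $t_i=\tau_i\varphi_i$. Then
$$E_{2i}/\varphi_i^2=\tau_i^2-\tau_i-1+O(q^2).$$
For each word $w$, the implicit function theorem gives a real solution
$\tau=w+O(q^2)$ of the equations $E_{2i}=0$. We claim that the odd
coefficients then vanish as well. Direct expansion gives the identity
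$$t(\omega^{-2}z)E(\omega z)-t(\omega^2z)E(\omega^{-1}z)
+\Phi(\omega z)E(\omega^2z)-\Phi(\omega^{-1}z)E(\omega^{-2}z)=0.$$
With $\alpha=2\pi/5$, it says that for every $p$
\begin{equation}\label{syz}
\sum_{l+n=p}E_n\varphi_l\,\sin((n-2l)\alpha)
\big(\tau_l+2\cos((n-2l)\alpha)\big)=0.
\end{equation}
Write $E_{2i+1}=e_i\varphi_i\varphi_{i+1}$. Given $i$, choose
$l\in\{i,i+1\}$ with $w_l=\phi$, and take $p=2i+1+l$. The term of
(\ref{syz}) with an odd index $n$ carries the power of $q$ with exponent
$$l^2+(n^2+1)/2=p^2/3+1/2+(n-2l)^2/6.$$
For our chosen pair $n-2l=\pm1$, and the trigonometric factor is close to
$\pm\sqrt5\sin\alpha$. For the other odd $n$ we have $|n-2l|\ge5$. Hence
$|e_i|\le Cq^4\max_j|e_j|$ for all $i$, which proves the claim.

So there are $F$ distinct real solutions for all $\varphi$ in an open subset
of $\mathbb R^N$. The coefficients of any linear relation between our $F$
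monomials must vanish on this subset, so $R$ is a free module. Therefore, for
every $\varphi$, the solutions are the joint eigenvalues of commuting
$F\times F$ matrices that depend polynomially on $\varphi$. Counted with
multiplicity, they are $F$ in number and depend continuously on $\varphi$.

Now take $r_j=q^{1-2j}$. As $q\to0$,
$$T(r_ju)\to\frac{(1+u)(w_{j-1}+w_ju)}{(1+\omega^2u)(1+\omega^{-2}u)},$$
and between these scales $T$ is nearly constant. So the $j$-th zero of $t$ is
real, and it is negative exactly when $w_{j-1}=w_j=\phi$. In that case the
argument of the limit function increases by $2\pi$ along $\arg u=3\pi/5$, and
half of this is gained on $|u|\le1$. In the other cases it increases by
$\pi$. Discard the initial step $\bar\phi\phi$ if $\varepsilon=1$, and cut
the word into single steps $\phi\phi$ and double steps $\phi\bar\phi\phi$.
Then $A$ is the set of positions of the single steps in this sequence. Thus
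different words give different sets $A$, and the proposition holds for these
$r_j$.

{\em Step 3. Continuation.} Let $\Omega\subset(0,\infty)^N$ be the set of
$(r_j)$ for which there are $F$ real solutions with the stated properties and
with the $F$ sets $A$ just found. We show that $\Omega$ is closed and open.

At a limit point of $\Omega$, the limits of these solutions are real, so by
Lemma~2 they have no zeros on $\partial S$. As $t_0t_N\ne0$, no zero of $t$
enters or leaves $S$, and the quantum numbers are preserved. Zeros with
different quantum numbers cannot merge, and neither can solutions with
different sets $A$. So $\Omega$ is closed.

At a point of $\Omega$ the $F$ solutions are distinct, hence of multiplicity
one. Complex conjugation permutes the solutions, so they stay real nearby.
The simple negative zeros of $t$ stay negative and keep their quantum
numbers. So $\Omega$ is open, and the proposition is proved.

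\head{4. The zeros of a recessive solution near infinity.}
\vspace{.1in}

Let $T$ be recessive, not assumed real. Choose $\beta\in(0,1/10)$ so that
$y\ne0,-1$ on $\gamma$. By (\ref{Y}), $y\ne0$ on $\pm i\gamma$. Let $a_j$ be
the zeros of $y$ in $H_\gamma$, ordered by modulus, and let $L$ be the
continuous logarithm of $1+y$ on $\gamma$ that tends to $0$ at infinity.

\head{Lemma 3.} {\em We have $y=\pm ge^{KL}$ with $g$ as in (\ref{g}), and
$D(s)\to\infty$. Moreover,
\begin{equation}\label{der}
\frac{d}{d\sigma}\log y(-ie^\sigma)=(i+o(1))D(\Rea\sigma),\quad
\Rea\sigma\to+\infty,\ \Ima\sigma\to0.
\end{equation}
The large zeros are simple, $D_j\beta_j\to0$, and for every bounded sequence
$(u_j)$
\begin{equation}\label{half}
\limsup_{s\to+\infty}\sum_j\sech(s-s_j)\frac{|u_j|}{D_j}
\le\frac12\limsup_{j\to\infty}|u_j|.
\end{equation}}

{\em Proof.} If $a\in\overline H$ is a zero, then $y=-1$ at one of the points
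$\pm ia$ that lies in $\overline H$. Since $y\to0$ in
$|\arg\zeta|\le\pi/2-\delta$, the arguments of these zeros tend to $0$.
For large $\zeta\in H_\gamma\setminus\overline H$, equation (\ref{Y}) gives
\begin{equation}\label{refl}
y(\zeta)y(-\zeta)=1+o(1),
\end{equation}
so there are no zeros there. Similarly, $|y|\asymp1$ on the imaginary axis
near infinity. The canonical factorization in $H$ now shows that
$\sum1/|a_j|<\infty$ and that, for some $c\ge0$,
$$|y(\zeta)|\asymp\Big|e^{-c\zeta}\prod_{a_j\in H}
\frac{a_j-\zeta}{\bar a_j+\zeta}\Big|\quad\mbox{for large }\zeta\in\overline H.$$
Thus $|y|\ge\delta e^{-CD}$ far out on $\arg\zeta=\pi/4$, and so
$D\to\infty$.

The function $f=y/(ge^{KL})$ is zero-free in $\overline{H_\gamma}$, and
$\log|f|$ is bounded near $0$. The last display and (\ref{refl}) give
$\log|f|=o(|\zeta|)$ at infinity. On the boundary $f(\zeta)f(-\zeta)=1$, and
this relation continues $f$ to a zero-free entire function. Hence $f=\pm1$.

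Since $G'(\sigma)=ce^\sigma+\sum\sech(\sigma-\log a_j)$ and $\beta_j\to0$, we
obtain (\ref{der}). By (\ref{Y}), $y(\zeta)$ divides $1+y(-i\zeta)$. So
(\ref{der}) shows that the large zeros are simple and that
$$\int_{s_j}^{s_{j+1}}D(s)\,ds\ge2\pi-o(1).$$
Thus intervals of length $(2\pi-o(1))/D_j$ starting at the $s_j$ are
disjoint. Comparing the sum in (\ref{half}) with $\int\sech=\pi$, we get
(\ref{half}).

Finally, $|y(-ia_k)|=1$, so (\ref{der}) gives
$D_k|\beta_k|=(1+o(1))\,\big|\log|y(-ie^{s_k})|\big|$. This is bounded, and by
(\ref{b})
\begin{equation}\label{star}
D_k|\beta_k|\le(1+o(1))\sum_j\sech(s_k-s_j)|\beta_j|+o(1).
\end{equation}
By (\ref{half}), $\limsup D_k|\beta_k|$ is at most half of itself, so it is
zero.

\head{5. Approximation by rational solutions.}
\vspace{.1in}

First we show that solutions of small growth cannot be deformed.

\head{Lemma 4.} {\em Every non-constant entire solution of (\ref{S}) has
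order at least $5/6$. If $T_\tau$, $|\tau|<1$, is a holomorphic family of
non-constant entire solutions with $\log|T_\tau(z)|\le C(1+|z|^{5/4})$, then
$T_\tau(z)=T_0(\lambda(\tau)z)$ for small $\tau$, with $\lambda$
holomorphic.}
\vspace{.1in}

{\em Proof.} By (\ref{S}), the counting functions satisfy
$2N(r,0)=N(r,-1)$. So $T$ is transcendental and $0$ has deficiency at least
$1/2$. By \cite{EF}, the deficiency of a finite value of an entire function
of order $\rho<1$ is $0$ if $\rho\le1/2$, and at most $1-\sin\pi\rho$
otherwise. Hence $\rho\ge5/6$. The same holds with any power of $\omega$ in
place of $\omega$.

Let $x_k=T_\tau(\omega^kz)$. By the recurrence, the form
$$d\log x_k\wedge d\log x_{k+1}=W\,dz\wedge d\tau$$
does not depend on $k$. Adjacent $x_k$ never vanish together, so at each
point some two adjacent ones are both non-zero. Thus $W$ is holomorphic.
Also $zW$ is a function of $z^5$, so $W$ is divisible by $z^4$.

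For $R\ge1$, the functions $u_k=R^{-5/4}\log|x_k(Rw,\tau)|$ are
plurisubharmonic in the unit bidisk, uniformly bounded above, and uniformly
bounded below at the center. So their gradients are bounded in
$L^1_{\rm loc}$. The plurisubharmonic function $|RW(Rw,\tau)|^{1/2}$ is at
most $R^{5/4}(|\nabla u_0|+|\nabla u_1|)$. It follows that $W=O(|z|^{3/2})$,
and therefore $W=0$.

So the map $(z,\tau)\mapsto x=(x_0,\ldots,x_4)$ has rank one, and for small
$\tau$ the curves $z\mapsto x(z,\tau)$ share a germ of their images. Let
$\Gamma$ be the connected Riemann surface of irreducible germs of analytic
curves in $\C^5$ that contains this germ. Then
$x(z,\tau)=\tilde x(f_\tau(z))$, with $f_\tau:\C\to\Gamma$ and $\tilde x$ the
projection. The surface $\Gamma$ is neither compact nor hyperbolic. The cyclic
shift of coordinates acts on it with order $5$ and fixes $f_\tau(0)$. Hence
$\Gamma=\C$, and we may assume that the shift is a rotation about
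$f_\tau(0)=0$. By the first part, $\tilde x_0$ has order at least $5/6$,
while $\tilde x_0\circ f_\tau$ has order at most $5/4<5/3$. By P\'olya's
theorem \cite{Po}, $f_\tau$ is a polynomial. Composition multiplies the order
by its degree, so $f_\tau$ is linear. This proves the lemma.
\vspace{.1in}

We return to the setting of section 4. Let $\xi_j>0$ satisfy
$D_j\log(\xi_j/a_j)\to0$; by Lemma 3 one can take $\xi_j=|a_j|$. For integers
$n\le n'$ and $\nu$ put
$$\Theta_n=b_\xi^{\,\nu}\prod_{n<j\le n'}b_{\xi_j},\quad\mbox{where}\quad
\frac{2\nu}{\xi}=c+\sum_{j>n'}\frac2{\xi_j}.$$
Let $\Phi_n$ be the polynomial whose zeros correspond, under
$z=-\zeta^{4/5}$, to those of $\Theta_n$. Below $n\to\infty$, the number $n'$
is sufficiently large depending on $n$, and $\nu$ is sufficiently large
depending on $n'$. If there are only finitely many $a_j$, then $c>0$. In that
case $n=n'$ is their number, and only $\nu$ tends to infinity.

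\head{Proposition 2.} {\em If $\nu$ has suitable parity, there are
$\Phi_n$-solutions $y_n$ such that $y_n(0)=y(0)$ and $y_n\to y$ locally
uniformly in $H_\gamma$.

If $y$ is real, its zeros in $H$ are positive and $\beta$ is small, then the
parity is that of $n'+\varepsilon$, and the polynomial $t$ belonging to $y_n$
has exactly $n$ zeros in $S$, with the same quantum numbers as
$a_1,\ldots,a_n$.}
\vspace{.1in}

{\em Proof. Step 1. A fixed point equation.} Fix a large $n_0$; if the number
of zeros is finite, let $n_0$ be this number. Let $P_+$ and $P_-$ be the
monic polynomials whose zeros are those $a_j$, $j\le n_0$, that lie above and
below $\gamma$, respectively. Consider the Banach space of triples
$X=(\ell,u,p)$ with a supremum norm. Here $\ell$ is a bounded measurable
function on $\gamma$ that tends to $0$ at infinity, $u=(u_j)_{j>n_0}$ is a
sequence that tends to $0$, and $p\in\C^{n_0}$ is an increment of the lower
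coefficients of $P_\pm$.

In the product $\pm g$ of Lemma 3, replace $a_1,\ldots,a_{n_0}$ by the zeros
of the perturbed polynomials, and the other $a_j$ by
$a_j(u)=a_je^{u_j/D_j}$. Call the result $g_X$, and put
$y_X=g_Xe^{K(L+\ell)}$. Define $\G(X)=(\ell',u',p')$ by
$$\ell'=\log\frac{1+y_X}{1+y}\ \mbox{ on }\gamma,\qquad
u_j'=u_j+i\log\big(-y_X(-ia_j(u))\big),$$
and let $p'-p$ consist of the coefficients of the remainders of
$1+y_X(\mp i\zeta)$ modulo the perturbed $P_\pm$.

Let $V$ be the union of $\gamma$ and the part of the angle
$|\arg\zeta+\pi/2|\le\beta/2$ where $|\zeta|\ge|a_{n_0}|/2$. (If the number of
zeros is finite, $V=\gamma$.) We have
\begin{equation}\label{db}
\frac{\partial\log b_a(\zeta)}{\partial\log a}=-\frac1{\sinh\log(\zeta/a)}.
\end{equation}
By (\ref{half}), $\log(y_X/y)$ is $O(\|X\|)$ on $V$ and tends to $0$ at
infinity. Together with (\ref{der}), this shows that $\G$ is a bounded
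holomorphic map of a small ball into our space, with $\G(0)=0$. By Lemma 1,
each of its fixed points gives an entire solution of (\ref{S}).

{\em Step 2. The derivative.} We claim that $\G'(0)=\Pi+B$, where $\Pi$ has
finite rank and $\|B\|<1$ in an equivalent norm. The blocks that involve $p$
have finite rank. Put $\chi=y/(1+y)$ on $\gamma$. This function tends to $0$
at infinity, and $|\chi(0)|\le\phi$.

The block $\ell\mapsto\ell'$ is $\chi K$. Write $\chi=\chi_1+\chi_2$, with
$|\chi_1|\le1.7$ and $\chi_2$ continuous and compactly supported in $s$. Then
$\|\chi_1K\|\le0.85$, and $\chi_2K$ is a limit of operators of finite rank.
The block $u\mapsto\ell'$ is also such a limit, because it maps the unit ball
to an equicontinuous family that tends to $0$ uniformly at both ends of
$\gamma$. By (\ref{der}) and (\ref{db}), the block $u\mapsto u'$ is
$$u_k'=o(1)u_k+\sum_{j>n_0}\sech(\log a_k-\log a_j)\,\frac{u_j}{D_j}.$$
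By (\ref{half}), its norm is at most $0.6$ if $n_0$ is large. The block
$\ell\mapsto u'$ is bounded. So the claim holds for the norm
$\max(\|\ell\|,\delta\|u\|,|p|)$ with small $\delta$.

After shrinking the ball, $\G-\Pi$ is a contraction. For small $v$ in the
range of $\Pi$, the equation $X=v+(\G-\Pi)X$ has a unique small solution
$X(v)$, holomorphic in $v$. The fixed points of $\G$ near $0$ correspond to
the zeros of the finite-dimensional map $v\mapsto v-\Pi X(v)$.

{\em Step 3. The zero $v=0$ is isolated.} Otherwise there is a non-constant
holomorphic disk $X(\tau)$ of fixed points with $X(0)=0$. By (\ref{ly}) and
(\ref{circ}), the corresponding solutions satisfy the growth bound of Lemma 4.
Hence
$$\partial_\tau\log y_{X(\tau)}
=\frac{5\lambda'}{4\lambda}\,\frac{\zeta y'_{X(\tau)}}{y_{X(\tau)}}.$$
The left-hand side is bounded on $\gamma$. The imaginary part of
$\zeta y_X'/y_X$ on $\gamma$ is at least $\delta D-C$, as one sees by
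differentiating the product term by term. So $\lambda\equiv1$. Then
$y_{X(\tau)}=y$ and $X(\tau)=0$, a contradiction.

{\em Step 4. The perturbed equation.} Let $Q_n$ be the projection that sets
$\ell=0$ for $|\zeta|>\xi$ and $u_j=0$ for $j>n$. It has norm $1$, and $Q_n$
tends strongly to the identity. Let $g_{n,X}$ be $g_X$ with the factor
$e^{-c\zeta}\prod_{j>n}b_{a_j(u)}$ replaced by $\Theta_n$. Choose the parity
of $\nu$ so that $g_{n,X}(\infty)=1$.

Take $R_n\to\infty$ with $R_n>2|a_n|$. For fixed $n$, the function $\Theta_n$
tends to $e^{-c\zeta}\prod_{j>n}b_{\xi_j}$ as $n'$ and then $\nu$ tend to
infinity. By (\ref{half}), (\ref{db}) and the assumption on $\xi_j$, we can
therefore arrange that $g_{n,X}/g_{Q_nX}\to1$ uniformly on
$V\cap\{|\zeta|\le R_n\}$ and on compact sets. On the rest of $\gamma$,
formula (\ref{b}) and the choice of $\xi$ give
\begin{align*}
|g_{n,X}|&\le Ce^{-D/4},&&R_n\le|\zeta|\le\xi,\\
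|g_{n,X}|&\le Ce^{-\sqrt\nu/4},&&\xi\le|\zeta|\le\xi\sqrt\nu,\\
g_{n,X}&=(1+o(1))\exp\big(-(2+o(1))\nu\xi/\zeta\big),&&|\zeta|\ge\xi\sqrt\nu.
\end{align*}
For the first line we used $\nu\sech(s-\log\xi)\ge\nu e^s/\xi$, valid for
$e^s\le\xi$. As $\beta<1/10$, on $\gamma^*=\gamma\cap\{|\zeta|>\xi\}$ we have
$|g_{n,X}|\le1.01$, and at each point either $|g_{n,X}|\le0.1$ or
$|\arg g_{n,X}|\le1/2$.

Put $y_{n,X}=g_{n,X}e^{K\LL}$, where $\LL=L+\ell$ on $\gamma\setminus\gamma^*$
and $\LL=\ell^*$ on $\gamma^*$. We determine $\ell^*$ from the equation
$$\ell^*=\log(1+y_{n,X})\quad\mbox{on }\gamma^*.$$
If $\|\ell^*\|\le1.9$, $X$ is small and $n$ is large, then $|K\LL|\le1$ on
$\gamma^*$. So the values $w=y_{n,X}$ there satisfy $|w|\le2.75$, and either
$|w|\le0.28$ or $\Rea w\ge0$. In both cases $|\log(1+w)|<1.9$ and
$|w/(1+w)|\le1$. Thus the equation is a contraction with constant $1/2$, and
its solution is holomorphic in $X$. This solution is exponentially small for
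$|\zeta|\le\xi\sqrt\nu$, so its contribution to $K\LL$ is $o(1)$ on
$V\cap\{|\zeta|\le\xi\}$ and on compact subsets of $H_\gamma$.

Define $\G_n$ by the formulas of Step 1 with $y_{n,X}$ in place of $y_X$,
followed by $Q_n$. On $\gamma\cap\{R_n\le|\zeta|\le\xi\}$, both $y_{n,X}$ and
$y_{Q_nX}$ are $o(1)$. So our estimates give
$$\G_n-Q_n\G Q_n\to0\quad\mbox{uniformly on the ball.}$$

{\em Step 5. Conclusion.} By Cauchy's estimate, the maps $\G_n-Q_n\Pi Q_n$
are contractions with a common constant on a smaller ball. So the equation
$$X=Q_nv+(\G_n-Q_n\Pi Q_n)X$$
has a holomorphic solution $X_n(v)$, and $X_n(v)\to X(v)$ by the strong
convergence of $Q_n$. Hence $v-\Pi Q_nX_n(v)\to v-\Pi X(v)$ locally
uniformly. By Step~3 and Rouch\'e's theorem in several variables, these maps
have zeros $v_n\to0$. They give fixed points $X_n\to0$ of $\G_n$.

Put $y_n=y_{n,X_n}$. By Lemma 1 it defines a rational solution, whose poles
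come only from the zeros of $\Theta_n$. Its value at $0$ is close to $y(0)$,
hence equal to it. Its value at $\infty$ has non-negative real part, hence is
$\phi$. So $y_n$ is a $\Phi_n$-solution, and $y_n\to y$.

Finally, let $y$ be real with positive zeros in $H$. By Lemma 2, for small
$\beta$ the $a_j$ are exactly the zeros in $H$, and the sign in Lemma 3 is
$(-1)^\varepsilon$. This gives the parity. By Proposition 1, the zeros of $t$
in $S$ correspond to the perturbed $a_1,\ldots,a_n$. The continuous logarithm
of $y_n/y$ is $o(1)$ on $[0,-iR_n]$. By (\ref{der}), $Z$ changes by $o(1)$,
uniformly in $j$, when $a_j$ is perturbed. So the quantum numbers agree.

\head{6. Proof of Theorem 1.}
\vspace{.1in}

{\em Reality.} By Propositions 1 and 2, a recessive solution $y$ is a limit
of real solutions whose zeros in $H$ are positive. So $y$ is real. By
Hurwitz's theorem and symmetry, its zeros in $H$ are positive, and by Lemma~2
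there are none on $\partial H$. The second part of Proposition 2 now shows
that the quantum numbers of $a_1,a_2,\ldots$ are positive and strictly
increasing. In particular, the zeros are simple.

{\em Uniqueness.} Let $\N(s)$ be the number of $j$ with $s_j\le s$. Then
\begin{equation}\label{GN}
G(s)=ce^s+\int\sech(s-t)\N(t)\,dt,\quad
(e^{-s}G)'=-\int\sech^2(s-t)e^{-t}\N(t)\,dt.
\end{equation}
We use the following fact. If $f(s_0)=0$, $f(s)=O(e^{|s|})$ and
$$|f'(s)|\le\frac1{2\pi}\int\sech^2(s-t)|f(t)|\,dt+C_0e^{-s},$$
then
\begin{equation}\label{gr}
|f(s)|\le6C_0e^{-s_0}e^{|s-s_0|}.
\end{equation}
Indeed, $(2\pi)^{-1}\int e^{|x|}\sech^2x\,dx=1/2+1/\pi<5/6$. So the supremum
$f^*$ of $|f(s)|e^{-|s-s_0|}$ satisfies $f^*\le5f^*/6+C_0e^{-s_0}$.

Let $y$ and $\tilde y$ be recessive solutions with the same $\varepsilon$ and
$A$. Their $j$-th zeros have the same quantum number, and $G,\tilde G$ are
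increasing. So (\ref{real}) gives
$$2\pi|\N-\tilde\N|\le|G-\tilde G|+C$$
with an absolute $C$, and this remains true after any dilation of $\tilde y$.
Given $s_0$, choose the dilation so that $G(s_0)=\tilde G(s_0)$. By
(\ref{GN}), we can apply (\ref{gr}) to $f=e^{-s}(G-\tilde G)$, and we obtain
$|G-\tilde G|\le C$ on $(-\infty,s_0]$. Both functions increase from $0$ to
$\infty$, so the dilation factors stay in a compact set as $s_0\to+\infty$.
Passing to a limit, we may assume that $|G-\tilde G|\le C$ on the whole line.

Then $c=\tilde c$. Also $G(\tilde s_j)-G(s_j)=O(1)$, so the numbers
$\delta_j=\tilde s_j-s_j$ satisfy $D_j\delta_j=O(1)$, and $\tilde D_j\sim D_j$.
By Lemma 2, $\tilde G(\tilde s_k)-G(s_k)\to0$. Applying the mean value theorem
term by term, we get (\ref{star}) with $\delta_j$ in place of $\beta_j$. Hence
$D_j\delta_j\to0$.

So Proposition 2 applies to both $y$ and $\tilde y$ with $\xi_j=a_j$ and with
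the same $\Phi_n$. The two approximating solutions have the same quantum
numbers, so they coincide by Proposition 1. Therefore $y=\tilde y$.

{\em Existence.} Let $\varepsilon$ and $A$ be given. For large $J$,
Proposition 1 gives a solution $T_J$ with $\Phi=(1+z/r)^N$, $N\ge J$, and with
the set of quantum numbers $A\cap[1,J]$. Dilate it so that $\sum1/a=1$, where
the sum is over all zeros of $y_J$ in $H$. Then $r^{5/4}\ge N$, so the poles
tend to infinity. Along a subsequence, the products $g_J$ in (\ref{real})
converge to a product $g$ with positive zeros, and $g'(0)=-2$.

By Lemma 2, $|y_J|\asymp|g_J|$ in $\overline H$, uniformly in $J$. On circles
free from zeros of $g$, formulas (\ref{ly}) bound $T_J$ uniformly. So a
subsequence converges to a real entire solution $T$ with $|y|\asymp|g|$ in
$\overline H$. It is non-constant, hence recessive by Lemma 2. We have
$Z_J\to Z$ and $G_J\to G$ locally uniformly, $Z_J\ge G_J-C$, and
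$G(s)\to\infty$. So the zero of $T_J$ with a given quantum number $k\in A$
stays bounded, and it converges to a zero of $T$ with the same number. Every
zero of $T$ in $S$ arises in this way, so the set of quantum numbers of $T$ is
$A$.

{\em Order.} If $A$ has density $d$, then $2\pi\N=(d+o(1))G$. Since $G$
increases and $e^{-s}G$ decreases, the functions $G(s+\sigma)/G(\sigma)$ have
limit functions $U$ as $\sigma\to+\infty$. They satisfy $U(0)=1$,
$e^{-s}U\le e^{|s|}$ and, by (\ref{GN}),
$$(e^{-s}U)'=-\frac d{2\pi}\int\sech^2(s-t)e^{-t}U(t)\,dt.$$
One solution is $e^{\mu s}$, where $2\cos(\pi\mu/2)=d$ and $2/3\le\mu\le1$.
By (\ref{gr}) with $C_0=0$, it is the only one. Hence $D/G\to\mu$ and
$\log D\sim\mu s$, and Lemma 2 gives $\rho=5\mu/4$. This completes the proof
of Theorem 1.

\head{7. Proof of Theorem 2.}
\vspace{.1in}

{\em Step 1. Property {\rm(a)} implies that $T$ is recessive.} The $-1$-points
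of $T$ are the points $\omega^{\pm1}a$ with $T(a)=0$. By Picard's theorem
there are infinitely many zeros. All but finitely many zeros and $-1$-points
lie on three rays, so $T$ has finite order by Edrei's theorem \cite{Ed}. By
\cite[Theorem 4]{BEH}, the order equals $\pi$ divided by the largest angle
between adjacent rays, that is, $5/6$.

Thus $T$ is a polynomial times a product $\prod(1+z/r_j)$ with $r_j>0$. The
modulus of this product at $re^{i\vartheta}$ is even in $\vartheta$ and
decreases on $[0,\pi]$. Put $T^*(r)=|T(re^{3\pi i/5})|$. Then
$|T|\le(1+o(1))T^*$ in $S$, and $(T^*)^2=(1+o(1))|1+T(-r)|$ by (\ref{S}). So
$T$ is bounded in $S$. With $\Sigma=\sum\sech\log(r/r_j)$, comparison of the
factors gives
$$|T(r)|\le Ce^{C\Sigma}T^*(r),\qquad|T(-r)|\le Ce^{-\delta\Sigma}T^*(r).$$
As $|T(r)|\sim M(r,T)\to\infty$, we get $\Sigma\to\infty$ and $T(-r)\to0$.

{\em Step 2. A recessive solution has finitely many zeros outside $S$ if and
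only if $\mathbb N\setminus A$ is finite.} By (\ref{real}) and (\ref{Y}),
$y=(\pm1+o(1))g$ at infinity in $|\arg\zeta|\le3\pi/4$. So there are no large
zeros with $2\pi/5\le|\arg z|<3\pi/5$. The values of $T$ in
$0\le\arg z\le2\pi/5$ are those of
$$U(\zeta)=\frac{1+y(-i\zeta)}{y(\zeta)},\quad|\arg\zeta|\le\pi/4.$$
By (\ref{der}) and Rouch\'e's theorem, the large zeros of the numerator are
simple, and there is one for each large integer $k$, given by
$\log(y(-i\zeta)/y(0))=i\pi(2k-1+\varepsilon)$. It is a zero of the
denominator exactly when $k\in A$. This proves the claim.

Suppose that $\mathbb N\setminus A$ is finite. Then, for large $\zeta$, the
numerator is bounded away from $0$ outside the disks
$|\log\zeta-s_j|<1/D_j$. By the maximum principle, $1/U=O(e^{-D/2})$ inside
these disks as well as outside. Hence, by Lemma~2,
\begin{equation}\label{big}
1/T(z)=O\big(\exp(-\delta|z|^{5/6})\big),\quad z\to\infty,\
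|\arg z|\le2\pi/5.
\end{equation}

{\em Step 3. The expansion.} Assume (b) or (c). In both cases (\ref{big})
holds. Also, $\Lambda(\theta)=\log T(e^{6\theta/5})$ is holomorphic and
$O(|e^{3\theta/2}|)$ in a right half of each strip
$|\Ima\theta|\le5\pi/6-\delta$; in case (c) the bound follows from the
Borel--Carath\'eodory inequality. For a suitable branch,
\begin{equation}\label{lin}
\Lambda(\theta+\pi i/3)+\Lambda(\theta-\pi i/3)-\Lambda(\theta)=\log(1+1/T).
\end{equation}
The right-hand side decays faster than any exponential for
$|\Ima\theta|\le\pi/3$. Restrict it to a half-line and convolve it with
$\sqrt3\sinh2\theta/(\pi\sinh3\theta)$, a kernel whose Fourier transform is
$1/(2\cosh(\pi k/3)-1)$. This gives a particular solution of (\ref{lin}),
holomorphic far to the right in $|\Ima\theta|<2\pi/3$ and of the form
$\mathrm{const}\cdot e^{-\theta}+O(e^{-5\theta})$. A solution of the
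homogeneous equation continues to a $2\pi i$-periodic function, and its
Fourier series contains only $e^{n\theta}$ with $n\equiv\pm1\pmod6$. So, after
a dilation,
\begin{equation}\label{exp}
\log T(z)=z^{5/6}+\kappa z^{-5/6}+O(z^{-25/6})
\end{equation}
in $|\arg z|\le4\pi/5-\delta$. One more application of (\ref{lin}) extends
this to $|\arg z|\le\pi-\delta$.

Thus (c) implies (b). If (b) holds, we insert (\ref{exp}) into
$T(z)=(1+T(\omega^{\mp1}z))/T(\omega^{\mp2}z)$ and find that $T$ is recessive.
Step 2 then gives (c). By Steps 1 and 2, (a) and (c) are equivalent.

{\em Step 4. The number of zeros.} The order is $5/6$, so $c=0$. The large
zeros have consecutive quantum numbers, so (\ref{exp}) on the ray
$\arg z=3\pi/5$ gives
\begin{equation}\label{sj}
e^{2s_j/3}-\kappa e^{-2s_j/3}=\pi(2j+2\mu-1)+O(e^{-10s_j/3})
\end{equation}
with some integer $\mu$. Hence $2\pi\N(t)-e^{2t/3}+2\pi\mu$ is bounded and
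oscillates rapidly about $0$, and (\ref{GN}) gives
$Z(s)=e^{2s/3}-\pi\mu+o(1)$. The $j$-th zero has quantum number $j+m$ for
large $j$, so $\mu=2m+\varepsilon$. By the argument principle, the number of
zeros in $|\arg z|<3\pi/5$ is the limit of $(\Ima\log T-Z)/\pi$ along the
boundary ray. This limit is $\mu$.

{\em Step 5. The coefficient $\kappa$.} We sum the last formula in
(\ref{real}) over the first $n$ zeros. Since
$\arctan e^x+\arctan e^{-x}=\pi/2$, we obtain
$$\sum_{j\le n}Z(s_j)=\frac{\pi n^2}2+\Sigma_n+\sum_{j\le n}\Ima\eta(-ia_j),
\quad\Sigma_n=\sum_{j\le n<k}2\arctan e^{s_j-s_k}.$$
The function $L=\log(1+y)$ on the positive ray vanishes at $a_j$ and decays
rapidly. The definition of $K$ gives
$$\Ima\eta(-ia_j)=-\frac1{2\pi}\int_0^\infty L\,d\log|b_{a_j}|.$$
We sum over $j$ and use $d\log|g|=dy/y-d\eta$. Here
$\int L\,dy/y=\Li_2(-T(0))$. Integration by parts and the symmetry of the
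kernel give $\int L\,d\eta=-L(0)^2/4=-\log^2\phi$. With Landen's values
$$\Li_2(-\phi)=-\pi^2/10-\log^2\phi,\qquad
\Li_2(1/\phi)=\pi^2/10-\log^2\phi,$$
we find $\sum_j\Ima\eta(-ia_j)=(1-2\varepsilon)\pi/20$. For large $n$, the
first $n$ quantum numbers are $1,\ldots,n+m$ with the $l_i$ omitted. Therefore
$$\Sigma_n=\pi\Big((n+m)^2+\varepsilon n+m-2\sum_il_i-\frac{n^2}2
-\frac{1-2\varepsilon}{20}\Big)+o(1).$$
Mark with a superscript $0$ the objects that belong to the solution with
$\varepsilon=m=0$, and let $\kappa_0$ be its coefficient in (\ref{exp}). With
$\mu=2m+\varepsilon$ and $h$ as in (\ref{h}), the last formula gives
$$\Sigma_n-\Sigma^0_{n+\mu}\to-2\pi h.$$

We compute the same limit from (\ref{sj}). The points $s_j$ have density
$e^{2s/3}/(3\pi)$, and
$$s_j-s^0_{j+\mu}=\big(\tfrac32(\kappa-\kappa_0)+o(1)\big)e^{-4s_j/3}.$$
Each fixed $j$ contributes $o(1)$ to $\Sigma_n$, and the same holds for
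$\Sigma^0_{n+\mu}$. Apply the mean value theorem to the remaining terms and
shift the variables by $s_n$. The result is a Riemann sum, and
$$\Sigma_n-\Sigma^0_{n+\mu}\to\frac{\kappa-\kappa_0}{6\pi^2}
\iint_{s<0<t}\frac{2\sinh(2(t-s)/3)}{\cosh(t-s)}\,ds\,dt
=\frac{\kappa-\kappa_0}{2\sqrt3}.$$
Here we used $\int_0^\infty x\sinh(2x/3)\sech x\,dx=\sqrt3\,\pi^2/2$. Thus
$\kappa=\kappa_0-4\sqrt3\,\pi h$.

By Theorem 1, each pair $(\varepsilon,\{l_1<\ldots<l_m\})$ occurs for exactly
one solution normalized by (b). So
$$\sum_Tq^{h(T)}=\sum_{\varepsilon=0}^1q^{\varepsilon/5}\sum_{m=0}^\infty
\frac{q^{m^2+\varepsilon m}}{(1-q)\cdots(1-q^m)},$$
and (\ref{RR}) follows from the Rogers--Ramanujan identities. This completes
the proof of Theorem 2.

\begin{thebibliography}{99}
\bibitem{Av} A. Avila, Convergence of an exact quantization scheme,
Comm. Math. Phys. 249 (2004), 305--318.
\bibitem{BEP} Z. Bajnok, O. El Deeb and P. A. Pearce, Finite-volume spectra
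of the Lee--Yang model, arXiv:1412.8494.
\bibitem{BLZ} V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Integrable
structure of conformal field theory, quantum KdV theory and thermodynamic
Bethe ansatz, Comm. Math. Phys. 177 (1996), 381--398.
\bibitem{BEH} W. Bergweiler, A. Eremenko and A. Hinkkanen, Entire functions
with two radially distributed values, Math. Proc. Cambridge Philos. Soc. 165
(2018), 93--108; arXiv:1509.03283.
\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers, Arc spaces and the
Rogers--Ramanujan identities, Ramanujan J. 30 (2013), 9--38.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe
ansatz equations, and reality properties in $PT$-symmetric quantum mechanics,
J. Phys. A 34 (2001), 5679--5704.
\bibitem{DT} P. Dorey and R. Tateo, Excited states by analytic continuation
of TBA equations, Nuclear Phys. B 482 (1996), 639--659.
\bibitem{Ed} A. Edrei, Meromorphic functions with three radially distributed
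values, Trans. Amer. Math. Soc. 78 (1955), 276--293.
\bibitem{EF} A. Edrei and W. H. J. Fuchs, The deficiencies of meromorphic
functions of order less than one, Duke Math. J. 27 (1960), 233--249.
\bibitem{E1} A. Eremenko, Entire functions, PT-symmetry and Voros's
quantization scheme, arXiv preprint, 2015, revised 2020.
\bibitem{E2} A. Eremenko, Entire functions with radially distributed zeros
and $1$-points, and some functional equations, problem note, 2017,
www.math.purdue.edu/\~{}eremenko/dvi/radial.pdf.
\bibitem{EG} A. Eremenko and A. Gabrielov, An elementary proof of the B. and
M. Shapiro conjecture for rational functions, in: Notions of positivity and
the geometry of polynomials, Birkh\"auser, 2011, 167--178.
\bibitem{FS} B. Feigin and A. Stoyanovsky, Functional models for
representations of current algebras and semi-infinite Schubert cells, Funct.
Anal. Appl. 28 (1994), 55--72.
\bibitem{HR} L. Hilfiker and I. Runkel, Existence and uniqueness of solutions
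to Y-systems and TBA equations, arXiv:1708.00001.
\bibitem{KP} A. Kl\"umper and P. A. Pearce, Conformal weights of RSOS lattice
models and their fusion hierarchies, Physica A 183 (1992), 304--350.
\bibitem{Po} G. P\'olya, On an integral function of an integral function,
J. London Math. Soc. 1 (1926), 12--15.
\bibitem{Sib} Y. Sibuya, Global theory of a second order linear ordinary
differential equation with a polynomial coefficient, North-Holland, 1975.
\bibitem{Sib2} Y. Sibuya, On the functional equation
$f(\lambda)+f(\omega\lambda)f(\omega^{-1}\lambda)=1$, $(\omega^5=1)$,
R.C.P. 25, vol. 34, Strasbourg, 1984, 91--103.
\bibitem{SC} Y. Sibuya and R. Cameron, An entire solution of the functional
equation $f(\lambda)+f(\omega\lambda)f(\omega^{-1}\lambda)=1$,
$(\omega^5=1)$, Lecture Notes in Math. 312, Springer, 1973, 194--202.
\end{thebibliography}
\end{document}
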